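# A short proof of the Bacher–Sturm cone theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian $n$-manifold of diameter at most $\pi$. Bacher and Sturm proved that $\mathrm{Ric}_M\ge n-1$ is equivalent to $\mathsf{CD}(0,n+1)$ for the Euclidean cone over $M$, and to $\mathsf{CD}(n,n+1)$ for the spherical cone. We give one short proof for both cones. A maximum argument that uses no curvature shows that optimal transport avoids the poles. Viewed from an intermediate time, the transport is then locally Lipschitz, and the theorem follows from the area inequality and the Riccati equation. We use neither uniqueness of antipodes nor the curvature-dimension theorem for smooth manifolds.

## 1. The theorem and its earlier proofs

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge1$ and diameter at most $\pi$. A parameter $\kappa\in\{0,1\}$ distinguishes the two cones:

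- for $\kappa=0$ (the Euclidean cone), let $I=[0,\infty)$ and $f(r)=r$;
- for $\kappa=1$ (the spherical cone), let $I=[0,\pi]$ and $f(r)=\sin r$.

The cone $X$ is $M\times I$, with each slice $M\times\{r\}$ on which $f$ vanishes collapsed to a point, called a *pole*. Its measure is $m=\mathrm{vol}_g\otimes f^n\,dr$. The distance $d$ between $p=(x,r)$ and $q=(y,r')$ is given by

$$
\begin{aligned}
d^2&=r^2+r'^2-2rr'\cos d_M(x,y) &&(\kappa=0),\\
\cos d&=\cos r\cos r'+\sin r\sin r'\cos d_M(x,y) &&(\kappa=1).
\end{aligned}\tag{1}
$$

Put $K=n\kappa$. For $N\ge n+1$, $t\in[0,1]$ and $\theta\ge0$, set

$$
\omega=\theta\sqrt{\frac K{N-1}},\qquad \sigma_t=\frac{\sin t\omega}{\sin\omega},\qquad \tau_t(\theta)=t^{1/N}\sigma_t^{1-1/N},
$$

with $\sigma_t=t$ if $\omega=0$ and $\sigma_t=\infty$ if $\omega\ge\pi$.

We use the same definition of $\mathsf{CD}(K,n+1)$ as [1, 12]. For any probability measures $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ with finite second moments, there must be an optimal coupling $\eta$ and a $W_2$-geodesic $\mu_t=\rho_tm$ between them such that

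$$
\int\rho_t^{1-1/N}dm\ \ge\ \int\Big[\tau_{1-t}(d(p,q))\,\rho_0(p)^{-1/N}+\tau_t(d(p,q))\,\rho_1(q)^{-1/N}\Big]\,d\eta(p,q)\tag{2}
$$

for all $t\in[0,1]$ and all $N\ge n+1$.

**Theorem** (Bacher–Sturm [1, Theorems 1.1 and 1.2]). *For $\kappa\in\{0,1\}$, the space $(X,d,m)$ satisfies $\mathsf{CD}(n\kappa,n+1)$ if and only if $\mathrm{Ric}_g\ge(n-1)g$.*

### Earlier proofs

The simplest proof I know of is in the revised version [2] of [1], which also treats weighted manifolds. It has two parts.

1. The Ricci bound gives $\mathsf{CD}(n-1,n)$ on $M$. By a theorem of Ohta [11], each point of $M$ then has at most one antipode. (For manifolds, Cheng's maximal diameter theorem would also give this.) Cyclical monotonicity, applied to each cone separately, then shows that optimal transport avoids the poles.
2. The proof of the curvature-dimension theorem for complete manifolds [6, 12] is invoked on the incomplete punctured cone. That proof rests on McCann's optimal maps, Alexandrov's second differentiability theorem, an analysis of the cut locus, and the Monge–Ampère equation.

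Ketterer extended this method to warped products [9]. He also proved a cone theorem for RCD spaces [10], and there are related results for stratified and almost smooth spaces [4, 7]. The results of [4, 7, 10] are more general, but they rely on the equivalence of the Bakry–Émery and transport formulations of Ricci bounds.

### What is new

The contribution of this note is a proof that simplifies both parts.

1. **Avoiding the poles needs no curvature.** A transport geodesic through a pole starts at a maximum of the Kantorovich potential on its slice. This confines such starting points to a null set (Lemma 2). The argument is the same for both cones. It applies to every $M$ of diameter at most $\pi$, even when antipodes are not unique.
2. **The smooth part needs only Lipschitz calculus.** We map from an intermediate time to the two endpoints. These maps are locally Lipschitz, and the inequality half of the area formula gives both absolute continuity and the density bounds. Focal points are excluded because the map between two interior times has a Lipschitz inverse. None of the four tools listed in part 2 above is used. The argument is local, so incompleteness and unbounded supports require no approximation of the measures.

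Several ingredients are borrowed. Slicing by the radius comes from [2]. Lipschitz regularity at intermediate times goes back to Mather and to Bernard–Buffoni [3]; see also [13, Chapters 8 and 11] for its use in changes of variables. Separating the direction of motion in the Riccati equation is standard [12], [13, Chapter 14].

## 2. Preliminaries

Geodesics in $X$ are minimizing, have constant speed, and are parametrized by $[0,1]$. Besides basic Riemannian geometry, we use the following textbook facts.

**Optimal transport** [13, Theorem 5.10 and Corollary 7.22]. In a proper geodesic space, any two probability measures with finite second moments are joined by a $W_2$-geodesic $(\mu_t)$. For each such geodesic there is a probability measure $\Pi$ on geodesics $\gamma$ under which $\gamma_t$ has law $\mu_t$ and the law $\eta$ of $(\gamma_0,\gamma_1)$ is optimal. There are also functions $\varphi,\psi:X\to[-\infty,\infty)$ such that

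$$
\varphi(p)+\psi(q)\le\tfrac12d^2(p,q)\quad\text{for all }p,q,\tag{3}
$$

with equality at $(\gamma_0,\gamma_1)$ for $\Pi$-almost every $\gamma$.

**Lipschitz calculus.** We use Rademacher's theorem, Lebesgue's density theorem, and the area inequality

$$
\int_{F(S)}\rho\,d\mathrm{vol}\le\int_S(\rho\circ F)\,|\det dF|\,d\mathrm{vol}.\tag{4}
$$

Here $F$ is a locally Lipschitz map between Riemannian manifolds of equal dimension, $S$ is compact, and $\rho\ge0$ is Borel.

### The geometry of the cone

Let $X^\circ$ be the complement of the poles, with the Riemannian metric $G=dr^2+f^2g$. Its volume measure is $m$.

*The proper space $X$ is geodesic, and $d=d_G$ on $X^\circ$.* To see this, let $P$ be the plane ($\kappa=0$) or the unit $2$-sphere ($\kappa=1$), in polar coordinates (angle, radius). By (1), $d(p,q)$ is the distance in $P$ from $(0,r)$ to $(d_M(x,y),r')$. A curve $(x_s,r_s)$ in $X^\circ$ from $p$ to $q$ is at least as long as the curve $(d_M(x,x_s),r_s)$ in $P$. Hence $d\le d_G$.

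Conversely, the cone over a shortest path from $x$ to $y$ is an isometric copy of a convex sector of $P$, so $X$ is geodesic. If $p,q\in X^\circ$ and $d_M(x,y)<\pi$, the segment joining them in this sector misses the poles, so $d(p,q)=d_G(p,q)$. Such pairs are dense, and the claim follows by continuity.

We next compute the curvature. We have $f''=-\kappa f$ and $f'^2=1-\kappa f^2$, and the slices have shape operator $(f'/f)\,\mathrm{Id}$. For $V,W$ tangent to a slice, the radial curvature, Codazzi and Gauss equations give

$$
\mathrm{Rm}(V,\partial_r)\partial_r=\kappa V,\qquad \mathrm{Rm}(V,W)\partial_r=0,\qquad \sec_G(V,W)=\kappa+\frac{\sec_g(V,W)-1}{f^2}.
$$

Taking traces yields the classical identity

$$
\mathrm{Ric}_G-KG=\mathrm{Ric}_g-(n-1)g,\tag{5}
$$

where the right side is pulled back from $M$. It therefore suffices to prove that $\mathsf{CD}(K,n+1)$ is equivalent to $\mathrm{Ric}_G\ge KG$.

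### A calculus lemma

A real function $a$ is *locally semiconcave* if each point has a chart in which $a-C|x|^2$ is concave for some $C$. Equivalently, $a$ is locally the infimum of a $C^2$-bounded family. The property is therefore independent of the chart, and it is preserved under multiplication by a smooth function $\chi\ge0$.

The next lemma is due to Ilmanen. The proof by convex envelopes follows Fathi and Zavidovique [5].

**Lemma 1** ([8]). *Let $b\le a$ be functions on a manifold, with $a$ and $-b$ locally semiconcave. Then $b\le h\le a$ for some $h\in C^{1,1}_{\rm loc}$.*

*Proof.* Take a locally finite partition of unity $(\chi_j)$ with compact supports in charts. It suffices to insert a function between $\chi_jb$ and $\chi_ja$ for each $j$, and to sum. So assume that $a$ and $b$ are compactly supported on $\mathbb R^k$.

Choose $C>0$ such that $a-C|x|^2$ is concave and $b+C|x|^2$ is convex. Let $H$ be the convex envelope of $\tilde a=a+C|x|^2$, that is,

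$$
H(x)=\inf\Big\{\sum\lambda_i\,\tilde a(x+y_i):\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_iy_i=0\Big\}.
$$

Then $b+C|x|^2\le H\le\tilde a$. The function $H$ is convex, and $H-2C|x|^2$ is concave because it is an infimum of concave functions. Thus $0\le D^2H\le4C$ in the sense of distributions, so $H\in C^{1,1}$. Take $h=H-C|x|^2$. ∎

## 3. The Ricci bound implies the curvature-dimension condition

Fix probability measures $\mu_i=\rho_im$ ($i=0,1$) with finite second moments, where the $\rho_i$ are finite Borel functions. Take $(\mu_t),\Pi,\eta,\varphi,\psi$ as in Section 2.

By inner regularity, $\Pi$ is concentrated on a $\sigma$-compact set $\Gamma$ of geodesics whose endpoints lie in $X^\circ$ and give equality in (3). For $\gamma\in\Gamma$, write $\theta=d(\gamma_0,\gamma_1)$. The Ricci bound will be used only in Lemma 4.

### Step 1. The transport avoids the poles

**Lemma 2.** *For each pole $o$, $\Pi$-almost every $\gamma$ satisfies $\theta<d(\gamma_0,o)+d(o,\gamma_1)$.*

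*Proof.* Let $B$ be the set of starting points of those $\gamma\in\Gamma$ for which $\theta=d(\gamma_0,o)+d(o,\gamma_1)$. This set is $\sigma$-compact. Suppose such a geodesic runs from $p=(x,r)$ to $q=(y,r')$. Every point $\tilde p=(\tilde x,r)$ of the same slice satisfies $d(\tilde p,q)\le d(\tilde p,o)+d(o,q)=d(p,q)$. By (3),

$$
\varphi(\tilde p)-\varphi(p)\ \le\ \tfrac12d^2(\tilde p,q)-\tfrac12d^2(p,q)\ \le\ 0 .
$$

So every point of $B$ maximizes $\varphi$ on its slice.

If $\tilde p$ also lies in $B$, the left side therefore vanishes, and $d(\tilde p,q)=d(p,q)$. By (1) and $\operatorname{diam}M\le\pi$, this means $d_M(\tilde x,y)=d_M(x,y)$. Hence each slice of $B$ lies in a distance sphere of $M$. Such a sphere is null, being contained in the image under $\exp_y$ of a sphere in $T_yM$. Fubini's theorem gives $m(B)=0$, and so $\mu_0(B)=0$. ∎

Discard the exceptional geodesics, keeping $\Gamma$ $\sigma$-compact. Every $\gamma\in\Gamma$ is now a Riemannian geodesic of $X^\circ$. If $\kappa=1$, adding the inequalities for the two poles gives $2\theta<2\pi$. Thus, for both cones, $\omega\le\kappa\theta<\pi$ for every $N\ge n+1$.

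### Step 2. From an intermediate time, the transport is Lipschitz

**Lemma 3.** *For each $t\in(0,1)$ there is $h_t\in C^{1,1}_{\rm loc}(X^\circ)$ such that $\dot\gamma_t=\nabla h_t(\gamma_t)$ for all $\gamma\in\Gamma$.*

*Proof.* Define

$$
a(z)=\inf_p\Big[\frac{d^2(p,z)}{2t}-\varphi(p)\Big],\qquad b(z)=\sup_q\Big[\psi(q)-\frac{d^2(z,q)}{2(1-t)}\Big].
$$

The triangle and Cauchy–Schwarz inequalities give

$$
\frac{d^2(p,q)}{\alpha+\beta}\le\frac{d^2(p,z)}\alpha+\frac{d^2(z,q)}\beta\qquad(\alpha,\beta>0).\tag{6}
$$

Together with (3), this shows $b\le a$. Since $\varphi$ and $\psi$ are finite somewhere, $a$ and $b$ are finite everywhere. If $\gamma\in\Gamma$ and $z=\gamma_t$, the two brackets agree for $p=\gamma_0$ and $q=\gamma_1$. Their common value is then $a(\gamma_t)=b(\gamma_t)$.

We check that $a$ is locally semiconcave on $X^\circ$; the proof for $-b$ is the same. Take concentric normal balls $B_\delta\subset B_{2\delta}\subset B_{3\delta}$ so small that $d^2$ is smooth on $B_{3\delta}\times B_{3\delta}$. By (3), $\varphi\le\frac12d^2(\cdot,q_0)+\text{const}$ for some $q_0$. Since $t<1$, the infimum defining $a$ on $B_\delta$ can be restricted to a bounded set of points $p$. If $p\in B_{2\delta}$, then $d^2(p,\cdot)$ is smooth on $B_\delta$. Otherwise

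$$
d^2(p,z)=\min_{\zeta\in\partial B_{2\delta}}\big(d(p,\zeta)+d(\zeta,z)\big)^2\qquad(z\in B_\delta),
$$

and here $d(\zeta,z)\ge\delta$. So on $B_\delta$ the function $a$ is an infimum of smooth functions with uniformly bounded second derivatives, and it is semiconcave.

Lemma 1 now gives $h_t$ with $b\le h_t\le a$. For $\gamma\in\Gamma$ and $0<s<t$, inequality (6) yields

$$
h_t(z)\le\frac{d^2(\gamma_s,z)}{2(t-s)}+\frac{d^2(\gamma_0,\gamma_s)}{2s}-\varphi(\gamma_0),
$$

with equality at $z=\gamma_t$. For $s$ close to $t$, the right side is smooth near $\gamma_t$ and has gradient $\dot\gamma_t$ there. Hence $\nabla h_t(\gamma_t)=\dot\gamma_t$. ∎

Fix $t\in(0,1)$. The set $Z=\{\gamma_t:\gamma\in\Gamma\}$ is $\sigma$-compact and carries $\mu_t$. The domain of the exponential map of $X^\circ$ is open, so the maps

$$
F_s(z)=\exp_z\big((s-t)\nabla h_t(z)\big),\qquad 0\le s\le1,
$$

are defined and locally Lipschitz on a common neighbourhood of $Z$. They satisfy $F_s(\gamma_t)=\gamma_s$ for all $\gamma\in\Gamma$. Put $J_s=|\det dF_s|$.

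For compact $S\subset Z$ and $i\in\{0,1\}$, the area inequality (4) gives

$$
\mu_t(S)\le\mu_i(F_i(S))\le\int_S(\rho_i\circ F_i)\,J_i\,dm .
$$

By inner regularity, the resulting bound on $\mu_t(S)$ holds for all Borel sets $S\subset Z$. Therefore $\mu_t=\rho_tm$ is absolutely continuous, and for $\Pi$-almost every $\gamma$,

$$
0<\rho_t(\gamma_t)\le\rho_i(\gamma_i)\,J_i(\gamma_t),\qquad i=0,1.\tag{7}
$$

### Step 3. The Jacobian inequality

**Lemma 4.** *Suppose $\mathrm{Ric}_G\ge KG$. Then for $m$-almost every $z=\gamma_t\in Z$ and every $N\ge n+1$,*

$$
\tau_{1-t}(\theta)\,J_0(z)^{1/N}+\tau_t(\theta)\,J_1(z)^{1/N}\le1.\tag{8}
$$

*Proof.* Almost every $z\in Z$ is a density point of $Z$ at which $\nabla h_t$ is differentiable. Fix such a point. The Hessian of $h_t$ at $z$ is symmetric, as it is wherever a gradient is differentiable.

Choose a parallel orthonormal frame $e_0,\dots,e_n$ along $\gamma$ with $\dot\gamma=\theta e_0$. By the chain rule, the matrix $A(s)$ of $dF_s(z)$ solves the Jacobi equation

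$$
A''+RA=0,\qquad A(t)=\mathrm{Id},\qquad A'(t)=\operatorname{Hess}h_t(z).
$$

Here $R=\mathrm{Rm}(\cdot,\dot\gamma)\dot\gamma$ is symmetric, $Re_0=0$, and $\operatorname{tr}R\ge K\theta^2$.

*The matrix $A(s)$ is invertible for every $s\in(0,1)$.* Indeed, Lemma 3 at time $s$ shows that the map $\zeta\mapsto\exp_\zeta((t-s)\nabla h_s(\zeta))$ is a left inverse of $F_s|_Z$ and is Lipschitz near $\gamma_s$. Hence

$$
d(z',z)\le C_s\,d\big(F_s(z'),F_s(z)\big)\qquad\text{for }z'\in Z\text{ near }z.
$$

Since $z$ is a density point, every direction at $z$ is a limit of directions to points $z'\in Z$ tending to $z$. Thus $|\xi|\le C_s|A(s)\xi|$ for all $\xi$.

Consequently $U=A'A^{-1}$ is defined on $(0,1)$ and solves $U'+U^2+R=0$. It is symmetric, because its transpose solves the same equation with the same value at $t$. Put $u=U_{00}$ and $w=\sum_{i=1}^nU_{ii}$. Using $(U^2)_{ii}\ge U_{ii}^2$ and Cauchy–Schwarz, we get

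$$
u'\le-u^2,\qquad w'\le-\frac{w^2}n-K\theta^2\le-\frac{w^2}{N-1}-K\theta^2 .
$$

Define $L(s)=\exp\int_t^su$ and $Y(s)=\exp\int_t^s\frac w{N-1}$. Then

$$
\det A=LY^{N-1},\qquad L''\le0,\qquad Y''+\omega^2Y\le0,\qquad L(t)=Y(t)=1 .
$$

Both functions are positive and concave on $(0,1)$, so they extend continuously to $[0,1]$. In particular $J_i(z)=L(i)Y(i)^{N-1}$ for $i=0,1$. Concavity of $L$ and Sturm comparison for $Y$, which applies because $\omega<\pi$, give

$$
(1-t)L(0)+tL(1)\le1,\qquad \sigma_{1-t}Y(0)+\sigma_tY(1)\le1 .
$$

Hölder's inequality with exponents $N$ and $N/(N-1)$ now gives (8). ∎

Since $\mu_t\ll m$, we may combine (7) and (8). For $\Pi$-almost every $\gamma$,

$$
\rho_t(\gamma_t)^{-1/N}\ \ge\ \tau_{1-t}(\theta)\,\rho_0(\gamma_0)^{-1/N}+\tau_t(\theta)\,\rho_1(\gamma_1)^{-1/N}.
$$

Integrating against $\Pi$ gives (2) for every $t\in(0,1)$ and every $N\ge n+1$. For $t\in\{0,1\}$, (2) is an equality. This proves $\mathsf{CD}(K,n+1)$.

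## 4. The converse

Assume $\mathsf{CD}(K,n+1)$, and take $N=n+1$ and $t=\frac12$. Fix $p\in X^\circ$ and a small nonzero vector $v\in T_pX^\circ$. Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $m$ to the closed balls $D_0=\bar B_\delta(p)$ and $D_1=\bar B_\varepsilon(\exp_pv)$.

The measure $\mu_{1/2}$ is concentrated on the compact set $D$ of midpoints of geodesics from $D_0$ to $D_1$. By Hölder's inequality, the left side of (2) is at most $m(D)^{1/N}$. Dropping the first term on the right of (2), we obtain

$$
\frac{m(D)}{m(D_1)}\ge\inf_{D_0\times D_1}\tau_{1/2}(d)^N .
$$

As $\delta\downarrow0$, the sets $D$ decrease to $\exp_p(\frac12\exp_p^{-1}D_1)$. Let $j$ denote the Jacobian of $\exp_p$. Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$ gives

$$
2^{-N}\,\frac{j(v/2)}{j(v)}\ \ge\ \tau_{1/2}(|v|)^N=2^{-N}\cos(\kappa|v|/2)^{-n}.
$$

In normal coordinates, $j(v)=1-\frac16\mathrm{Ric}_G(v,v)+O(|v|^3)$. Hence

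$$
1+\tfrac18\mathrm{Ric}_G(v,v)\ \ge\ 1+\tfrac18K|v|^2+O(|v|^3).
$$

Letting $v\to0$ along each direction gives $\mathrm{Ric}_G\ge KG$. By (5), $\mathrm{Ric}_g\ge(n-1)g$. This completes the proof of the theorem. ∎
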